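\documentclass[twoside,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\DD}{\mathbb D}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\bf Global Uniqueness for the Inverse Free Boundary Problem of Incompressible Ideal Magnetohydrodynamics Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
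\maketitle

\begin{abstract}
We prove that an incompressible ideal plasma in dimension $n\ge 3$ is determined by the linear response of its free boundary. If a pressure is switched on at the boundary, then three time derivatives of the normal displacement at that instant determine the density, the velocity, the total pressure and, up to sign, the magnetic field in the whole interior. No symmetry, smallness, analyticity or stability is assumed. For constant density the magnetic field is arbitrary; for variable density it may be any field with finitely many zeros. We also prove that a steady toroidal plasma with irrational edge safety factor, including its unknown shape, is determined by antennas and magnetic probes in an arbitrarily small ball of the surrounding vacuum. For static plasmas of constant density without vacuum field, we give a reconstruction by a contraction mapping and a logarithmic stability estimate.
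\end{abstract}
\tableofcontents

\section{Introduction}

We ask whether the interior of a plasma can be recovered from measurements made outside it. The plasma obeys the incompressible ideal magnetohydrodynamics (MHD) equations
\begin{align}
&\rho D_tv+\nb P=H\cdot\nb H, &&\text{in }\Omega_t,\label{mhd1}\\
&D_tH=H\cdot\nb v,\quad D_t\rho=0, &&\text{in }\Omega_t,\label{mhd2}\\
&\dv v=0,\quad \dv H=0, &&\text{in }\Omega_t,\label{mhd3}
\end{align}
for $0\le t\le T$, with $D_t=\D_t+v\cdot\nb$. The unknowns are the density $\rho$, the velocity $v$, the magnetic field $H$ and the total pressure $P$. The region $\Omega_t\subset\R^n$, $n\ge3$, is bounded, connected and smooth, and its topology is arbitrary. All solutions are $C^\infty$ up to the boundary, with $\rho>0$ on $\overline{\Omega_t}$. On the free boundary $\Gamma_t=\D\Omega_t$, with exterior unit normal $N$, we impose
\begin{align}
&H\cdot N=0,\quad \Gamma_t\text{ moves with normal velocity }v\cdot N,\label{bc1}\\
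&P=0.\label{bc2}
\end{align}
We write $\Omega=\Omega_0$ and $\Gamma=\Gamma_0$, and denote by $\Omega_\infty$ the unbounded component of $\R^n\setminus\overline\Omega$.

Watching the boundary is not enough. Indeed, every divergence-free field $H$ tangent to $\Gamma$ gives a steady solution with $\rho=1$, $v=H$ and $P=0$, and none of these solutions moves the boundary. So we make an experiment. From $t=0$ on, we replace \eqref{bc2} by $P=\varepsilon g$, where $g\in C^\infty(\R^n)$. To first order the particles are displaced by $\varepsilon\xi$, and we record
\begin{align}\label{signal}
m(t)=\int_{\Gamma_t}f\,\xi\cdot N\,dS,\qquad f\in C^\infty(\R^n).
\end{align}

Our first result, Theorem \ref{thm1}, says that the numbers $m''(0)$, $m'''(0)$ and $m''''(0)$, for all $g$ and $f$, determine $\rho$ and $v$ in $\Omega$. They also determine $P$ and $H\otimes H$ if either $\rho$ is constant or
\begin{align}\label{H}
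H\not\equiv0\text{ on }\D\Omega_\infty,\text{ and }\{x\in\Omega: H(x)\ne0\}\text{ is connected and dense in }\Omega .
\end{align}
Condition \eqref{H} holds whenever $H$ has finitely many zeros in $\overline\Omega$. The sign of $H$ cannot be found, because the equations are invariant under $H\mapsto-H$. In a laboratory the plasma is surrounded by a vacuum field, and one can only use coils placed at a distance. Our second result, Theorem \ref{thm2}, treats this setting for steady toroidal plasmas with irrational edge safety factor. Magnetic measurements in one small ball of the vacuum then determine the same quantities, and also the region $\Omega$.

The three derivatives have different roles. The second gives Calder\'on's data \cite{Cal} for the conductivity $1/\rho$, and the third gives the velocity. The fourth gives the acceleration, and the potential energy of the linearized equation restricted to potential displacements. The main difficulty is that this restricted energy, regarded as a linear function of the stress, has an infinite-dimensional kernel even after force balance is imposed. For $\rho=1$, it does not change if we add $4\nb^2u-3(\Delta u)I$ to $H\otimes H$ and $\Delta u$ to $P$, for any $u\in C_c^\infty(\Omega)$. We remove the kernel by using the nonlinear structure of $H\otimes H$. For constant density, the fact that this tensor has rank at most one gives an $L^2$ inequality which no nonzero element of the kernel satisfies when $n\ge3$. For variable density the kernel is not explicit. We then factor the difference of two stresses, use $\dv H=0$ to gain a derivative on the pressure, and reach an elliptic system with the unique continuation property.

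The forward problem with constant density is now well understood under the Taylor sign condition $\nb_NP<0$. Hao and Luo obtained a priori estimates in \cite{HL14}, showed ill-posedness in two dimensions without the sign condition in \cite{HL20}, and solved the linearized problem in \cite{HL21} by the approach of Lindblad \cite{Lin}. The equation of \cite{HL21} is our starting point. Nonlinear local well-posedness was proved by Gu and Wang \cite{GW} in a slab, and in bounded domains at low regularity by Ifrim, Pineau, Tataru and Taylor \cite{IPTT} and by Hao and Yang \cite{HY}. For the plasma-vacuum problem, see \cite{SWZ,LX}.

Much less is known about the inverse problem, although finding the internal magnetic field is a basic task in fusion experiments. Passive magnetic measurements lead to the inverse problem for the Grad--Shafranov equation. There one assumes a symmetry and seeks profiles depending on one variable. Uniqueness fails for a circular cylinder, and is known in special situations such as analytic profiles in domains with corners; see \cite{BV,BBF}. Goedbloed and his collaborators \cite{Goe} proposed to use the response to external excitation instead, under the name MHD spectroscopy. This has been developed numerically and experimentally \cite{Hol,Fas}, but we know of no uniqueness theorem for it in general geometry. Theorem \ref{thm2} supplies one for the incompressible model. Inverse problems for MHD with diffusion, of a different nature, are studied in \cite{Hua,Mok}. Related questions for other media are the acoustic tomography of a moving fluid \cite{Aga} and the tomography of small residual stresses \cite{SW}.

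From the theory of Calder\'on's problem we use the uniqueness theorem and the exponential solutions of Sylvester and Uhlmann \cite{SU}. We also need the kernel of the linearized anisotropic problem, which is described in \cite{CF} for constant conductivity and in \cite[Proposition 3.16]{MS} for variable conductivity and $L^2$ tensors. Our tensors are distributions, so we include a proof along the same lines.

The plan is the following. Section \ref{sec.lin} contains the linearization, and in Section \ref{sec.proj} we compute the derivatives of \eqref{signal}. The density and the velocity are recovered in Section \ref{sec.vel}, and the magnetic field in Section \ref{sec.mag}. Section \ref{sec.rec} gives the reconstruction and the stability estimate. Section \ref{sec.vac} treats measurements in the vacuum. The main results are stated and proved in Section \ref{sec.main}, and the appendix contains the unique continuation lemma.

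\section{Lagrangian coordinates and the linearized equation}\label{sec.lin}

Let $x(t,y)$ be the flow of $v$, with $x(0,y)=y$. As in \cite{HL21}, we solve \eqref{mhd2} first:
\[
\rho(t,x(t,y))=\rho(0,y),\qquad H(t,x(t,y))=Bx(t,y),\qquad B=H(0,y)\cdot\nb_y .
\]
Then the equations become
\[
\rho(0,y)\D_t^2x-B^2x+(\nb P)(t,x)=0,\qquad \det(\D x/\D y)=1 .
\]
Consider a family of solutions with the same initial data and with $P=\varepsilon g$ on the boundary. Let $\xi$ be the derivative of $x$ at $\varepsilon=0$, regarded as a vector field on $\Omega_t$, and let $q$ be the derivative of $P$ at a fixed point of space. Since $\rho(0,y)$ and $B$ do not vary, we get
\begin{align}\label{lin}
\left\{\begin{aligned}
&\rho D_t^2\xi-(H\cdot\nb)^2\xi+(\xi\cdot\nb)\nb P+\nb q=0,\quad \dv\xi=0, &&\text{in }\Omega_t,\\
&q+\xi\cdot\nb P=g, &&\text{on }\Gamma_t,\\
&\xi=D_t\xi=0, &&\text{at }t=0.
\end{aligned}\right.
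\end{align}
This is the incompressible form of the equation of Frieman and Rotenberg \cite{FR}.

Repeated indices are summed. Denote
\begin{align}\label{W}
\langle\xi,\theta\rangle=\int_{\Omega_t}\rho\,\xi\cdot\theta\,dx,\qquad
\mc W(\xi,\theta)=\int_{\Omega_t}\big((H\cdot\nb\xi)\cdot(H\cdot\nb\theta)+P\,\D_i\xi^j\D_j\theta^i\big)dx .
\end{align}
If $\xi$ and $\theta$ are divergence-free, two integrations by parts give
\[
\int_{\Omega_t}\xi^i\theta^j\D_i\D_jP\,dx=\int_{\Gamma_t}\big((\xi\cdot\nb P)\theta-P\,\theta\cdot\nb\xi\big)\cdot N\,dS+\int_{\Omega_t}P\,\D_i\xi^j\D_j\theta^i\,dx .
\]
Since $H\cdot N=0$, the first line of \eqref{lin} therefore yields
\begin{align}\label{weak0}
\langle D_t^2\xi,\theta\rangle+\mc W(\xi,\theta)=\int_{\Gamma_t}\big(P\,\theta\cdot\nb\xi-(q+\xi\cdot\nb P)\theta\big)\cdot N\,dS .
\end{align}
With the boundary conditions, we obtain for all divergence-free $\theta$
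\begin{align}\label{weak}
\langle D_t^2\xi,\theta\rangle+\mc W(\xi,\theta)+\mc K(\xi,\theta)=-\int_{\Gamma_t}g\,\theta\cdot N\,dS,
\end{align}
where $\mc K=0$. In Section \ref{sec.vac} we will meet the same equation on a fixed domain, with a time-independent continuous bilinear form $\mc K$ on smooth fields that comes from the vacuum. We keep $\mc K$ in order to treat both cases together.

\section{The projection and the response of the free boundary}\label{sec.proj}

Put $\gamma=1/\rho$ and $L=\dv(\gamma\nb\,\cdot\,)$. As in \cite{Lin,HL21}, we use the projection onto divergence-free fields which is orthogonal for $\langle\cdot,\cdot\rangle$:
\[
\mathbb Pu=u-\gamma\nb p,\qquad Lp=\dv u,\quad p|_{\Gamma_t}=0 .
\]
For a smooth family $\xi(t)$ of divergence-free fields, let $\DD\xi=\mathbb PD_t\xi$. Then
\[
D_t\xi=\DD\xi+E\xi,\qquad E\xi=\gamma\nb p,\quad Lp=\D_iv^j\D_j\xi^i,\quad p|_{\Gamma_t}=0 .
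\]
In the geometric language of \cite{SZ}, $\DD$ is the covariant derivative and $E$ is the second fundamental form. For two such families,
\begin{align}\label{leib}
\frac{d}{dt}\langle\xi,\theta\rangle=\langle\DD\xi,\theta\rangle+\langle\xi,\DD\theta\rangle,
\end{align}
and hence
\[
\langle D_t^2\xi,\theta\rangle=\frac d{dt}\langle\DD\xi,\theta\rangle-\langle D_t\xi,D_t\theta\rangle=\langle\DD^2\xi,\theta\rangle-\langle E\xi,E\theta\rangle .
\]

Given $g,f\in C^\infty(\R^n)$, let $\phi$ and $\psi$ solve
\[
L\phi=L\psi=0\ \text{ in }\Omega_t,\qquad \phi=g,\quad\psi=f\ \text{ on }\Gamma_t,
\]
and put $e_g=\gamma\nb\phi$, $e_f=\gamma\nb\psi$. These fields are divergence-free, and $m=\langle\xi,e_f\rangle$ by the divergence theorem. Equation \eqref{weak} reads
\begin{align}\label{jacobi}
\langle\DD^2\xi+e_g,\theta\rangle=-\mc R(\xi,\theta),\qquad \mc R(\xi,\theta):=\mc W(\xi,\theta)+\mc K(\xi,\theta)-\langle E\xi,E\theta\rangle .
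\end{align}

\begin{definition}\label{def.resp}
Let $A(g,f)=\langle\DD e_g,e_f\rangle$, and let $\dot A$ be its time derivative. The \emph{response forms} of a solution are the following bilinear forms, evaluated at $t=0$:
\begin{align*}
\Lambda_2(g,f)&=-\langle e_g,e_f\rangle,\\
\Lambda_3(g,f)&=-A(g,f)-3A(f,g),\\
\Lambda_4(g,f)&=\mc R(e_g,e_f)-\dot A(g,f)-6\dot A(f,g)+3\langle\DD e_g,\DD e_f\rangle .
\end{align*}
\end{definition}

\begin{proposition}\label{prop.jet}
Let $\xi$ be a smooth divergence-free solution of \eqref{weak} with $\xi=D_t\xi=0$ at $t=0$. Then $m(0)=m'(0)=0$ and
\[
m^{(j)}(0)=\Lambda_j(g,f),\qquad j=2,3,4 .
\]
\end{proposition}

\begin{proof}
Put $\eta=\DD^2\xi+e_g$. By \eqref{jacobi}, $\eta(0)=0$. In Lagrangian coordinates we have $\xi=O(t^2)$, $E\xi=O(t^2)$ and $\DD\xi=O(t)$, with all space derivatives. Thus $D_t^2\xi=\DD^2\xi+E\DD\xi+D_t(E\xi)$ equals $-e_g$ at $t=0$, and \eqref{jacobi} gives
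\[
\langle\eta,\theta\rangle=\tfrac12t^2\,\mc R(e_g,\theta)|_{t=0}+O(t^3)
\]
for every smooth divergence-free family $\theta$. The divergence-free field $\theta(0)$ is arbitrary, since it can be pushed forward by the flow. Differentiating twice with \eqref{leib}, we get $\DD\eta=0$ and $\langle\DD^2\eta,\theta\rangle=\mc R(e_g,\theta)$ at $t=0$. Now we apply \eqref{leib} to $m=\langle\xi,e_f\rangle$. This gives the formulas for $j=2,3$, and
\[
m''''(0)=\mc R(e_g,e_f)-\langle\DD^2e_g,e_f\rangle-4\langle\DD e_g,\DD e_f\rangle-6\langle e_g,\DD^2e_f\rangle .
\]
It remains to insert $\langle\DD^2e_g,e_f\rangle=\dot A(g,f)-\langle\DD e_g,\DD e_f\rangle$ and the same identity with $g$ and $f$ exchanged.
\end{proof}

\begin{remark}
The response forms are defined for every smooth solution, whether or not \eqref{lin} is well-posed. In the setting of \cite{HL21}, that is, $\rho=1$, $\Omega$ a ball and $\nb_NP<0$, the smooth solution $\xi$ exists by the main theorem there: after subtracting $\phi$ from $q$, \eqref{lin} is the equation of \cite{HL21} with the divergence-free force $-\nb\phi$.
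\end{remark}

Next, we compute $A$. For a vector field $w$ on $\overline{\Omega_t}$, define
\begin{align}\label{a}
\fa[w](g,f)&=\int_{\Omega_t}\gamma\big(\D_k(w\cdot\nb g)-\D_kw^j\D_j\phi\big)\D_k\psi\,dx\\
&=\int_{\Omega_t}\gamma\,w^j\D_j\D_k\phi\,\D_k\psi\,dx+\int_{\Gamma_t}(w\cdot N)\,\nb_N(g-\phi)\,\gamma\nb_N\psi\,dS .\nonumber
\end{align}
The two expressions agree because $L\psi=0$ and $g-\phi$ vanishes on $\Gamma_t$.

\begin{lemma}\label{lem.A}
We have $A=\fa[v]$. At $t=0$, the quantities $E$, $\DD e_g$ and $\dot A-\fa[D_tv]$ depend only on $\Omega$ and on the values of $\rho$ and $v$ at $t=0$.
\end{lemma}

\begin{proof}
Since $D_t\gamma=0$ and $[D_t,\D_k]=-\D_kv^j\D_j$, we have
\[
(D_te_g)^k=\gamma\,(\D_kD_t\phi-\D_kv^j\D_j\phi),
\]
where $D_t\phi$ solves
\[
LD_t\phi=\D_kv^j\D_j(\gamma\D_k\phi)+\D_k(\gamma\,\D_kv^j\D_j\phi),\qquad D_t\phi|_{\Gamma_t}=v\cdot\nb g .
\]
Thus $D_t\phi$, $D_t\psi$ and $\DD e_g$ are determined by the domain, $\rho$ and $v$ at the same time, and so is $E$. In $A=\langle D_te_g,e_f\rangle$ we may replace $D_t\phi$ by $v\cdot\nb g$, since they have the same boundary values and $\dv e_f=0$. This gives $A=\fa[v]$. Finally, we apply $D_t$ to the first integrand in \eqref{a} with $w=v$. The terms containing $D_tv$ add up to $\fa[D_tv]$. The other terms contain only $\gamma,v,g,\phi,\psi,D_t\phi,D_t\psi$ and their space derivatives.
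\end{proof}

\section{The determination of the density and the velocity}\label{sec.vel}

In this section and the next, we consider two smooth solutions $(\rho_l,v_l,H_l,P_l)$, $l=1,2$, of \eqref{mhd1}--\eqref{bc1}. Everything is evaluated at $t=0$, and we assume that
\begin{align}\label{same}
\text{they have the same }\Omega,\ P|_\Gamma,\ \mc K,\ \Lambda_2,\ \Lambda_3\text{ and }\Lambda_4 .
\end{align}

\subsection{The density and the exponential solutions}

We recall two results of Sylvester and Uhlmann \cite{SU}, both for $n\ge3$.

First, a smooth positive function $\gamma$ on $\overline\Omega$ is determined by the form $(g,f)\mapsto\int_\Omega\gamma\nb\phi\cdot\nb\psi\,dx$. This form is $-\Lambda_2$, so
\[
\rho_1=\rho_2=:\rho .
\]
We extend $\gamma=1/\rho$ to a smooth positive function on $\R^n$, constant outside a compact set, and constant everywhere if $\rho$ is. Fix a ball $B_R=\{|x|<R\}\supset\overline\Omega$, and let $\mc S$ be the space of complex solutions of $L\phi=0$ in $B_R$. We extend all forms bilinearly to complex functions.

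Second, for every $s>n/2$ and every sufficiently large $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=0$, there is a solution
\[
\gamma^{-1/2}e^{\zeta\cdot x}(1+r_\zeta)\in\mc S,\qquad \norm{r_\zeta}_{H^s(B_R)}\le C_s/|\zeta| .
\]
Given $k\in\R^n$ and orthonormal vectors $\alpha,\beta\perp k$, let $\phi$ and $\psi$ be these solutions for
\[
\zeta=-\frac{ik}2\pm\Big(\tau\alpha+i\sqrt{\tau^2-|k|^2/4}\,\beta\Big),
\]
with the upper and the lower sign, respectively. Put $\omega=\alpha+i\beta$. As $\tau\to\infty$, we get
\begin{align}\label{cgo}
\phi\psi\to\frac{e^{-ik\cdot x}}{\gamma},\qquad
\frac{\psi\nb\phi}{\tau}\to\frac{e^{-ik\cdot x}}{\gamma}\,\omega,\qquad
\frac{\nb\phi\otimes\nb\psi}{\tau^2}\to-\frac{e^{-ik\cdot x}}{\gamma}\,\omega\otimes\omega ,
\end{align}
uniformly on $B_R$ with any prescribed number of derivatives. We may therefore use these limits in the pairing $(u,\chi)$ of a distribution $u$, compactly supported in $B_R$, with a smooth function $\chi$. We write $\hat u(k)=(u,e^{-ik\cdot x})$.

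We will use several times that a compactly supported distribution $p$ with $Lp=0$ vanishes. Indeed, it is smooth by ellipticity, and then $\int\gamma|\nb p|^2dx=0$.

\subsection{The velocity and the acceleration}

\begin{lemma}\label{lem.w}
Let $w\in C^\infty(\overline\Omega)$ be a real divergence-free field. If the form $\fa[w]$ is symmetric, then $w=0$.
\end{lemma}

\begin{proof}
Let $g$ vanish on $\Gamma$. Then $\phi=0$, so $\fa[w](f,g)=0$, and the symmetry gives
\[
\int_\Gamma(w\cdot N)\,\nb_Ng\;\gamma\nb_N\psi\,dS=0 .
\]
Here $\nb_Ng$ is arbitrary, and $\gamma\nb_N\psi$ is any smooth function of mean zero. Hence $w\cdot N=0$. We extend $w$ by zero, so that $\dv w=0$ in $\R^n$ in the sense of distributions.

Define the distribution
\[
X^j=\D_k\big(\gamma(\D_kw^j-\D_jw^k)\big).
\]
It is supported in $\overline\Omega$, and $\dv X=0$ by antisymmetry. For $\phi,\psi\in\mc S$ we have $\gamma\,\D_j\D_k\phi\,\D_k\psi=\D_k(\gamma\,\D_j\phi\,\D_k\psi)$. So the symmetry of $\fa[w]$ gives
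\begin{align*}
0&=\big(w^j,\D_k(\gamma\,\D_j\phi\,\D_k\psi-\gamma\,\D_k\phi\,\D_j\psi)\big)\\
&=-\big(\gamma(\D_kw^j-\D_jw^k),\D_j\phi\,\D_k\psi\big)=(X^j,\psi\,\D_j\phi).
\end{align*}
By \eqref{cgo}, the Fourier transform of $X/\gamma$ at $k$ annihilates all the vectors $\alpha\pm i\beta$, and so it is parallel to $k$. Thus $X=\gamma\nb p$ for some distribution $p$. It is constant outside a ball, and we may take it compactly supported. Since $Lp=\dv X=0$, we get $X=0$.

As $\dv w=0$, the equation $X=0$ has principal part $\gamma\Delta w$. Hence $w\in C_c^\infty(\R^n)$, and testing $X$ against $w$ gives $\D_kw^j=\D_jw^k$. So $w$ is harmonic and compactly supported, and $w=0$.
\end{proof}

Denote
\begin{align}\label{S}
S=H_1\otimes H_1-H_2\otimes H_2,\qquad \pi=P_1-P_2,
\end{align}
both extended by zero outside $\Omega$. Then we have the following.

\begin{proposition}\label{prop.v}
Under \eqref{same}, we have $\rho_1=\rho_2$ and $v_1=v_2$. Moreover,
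\begin{align}\label{balance}
\dv S=\nb\pi\quad\text{in the sense of distributions on }\R^n,
\end{align}
and for all $\phi,\psi\in\mc S$,
\begin{align}\label{orth}
\int_\Omega\Big(S^{ij}\D_i(\gamma\D_k\phi)\,\D_j(\gamma\D_k\psi)+\pi\,\D_i(\gamma\D_j\phi)\,\D_j(\gamma\D_i\psi)\Big)dx=0 .
\end{align}
\end{proposition}

\begin{proof}
Let $w=v_1-v_2$. By Lemma \ref{lem.A}, the equality of the forms $\Lambda_3$ means
\[
\fa[w](g,f)+3\fa[w](f,g)=0 .
\]
Exchanging $g$ and $f$ and subtracting, we see that $\fa[w]$ is symmetric. Hence $w=0$.

Let $w'$ be the difference of the two accelerations $D_tv$. It is divergence-free, because $\dv D_tv=\D_iv^j\D_jv^i$ for both solutions. By Lemma \ref{lem.A} again, the equality of the forms $\Lambda_4$ means
\[
\fa[w'](g,f)+6\fa[w'](f,g)=(\mc W_1-\mc W_2)(e_g,e_f).
\]
The right side is symmetric, so $\fa[w']$ is symmetric and $w'=0$. Then the right side vanishes, which is \eqref{orth}. Finally, \eqref{mhd1} and $w'=0$ give $\dv S=\nb\pi$ in $\Omega$. The extension by zero creates no boundary terms, since $SN=0$ and $\pi=0$ on $\Gamma$.
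\end{proof}

\section{The determination of the magnetic field}\label{sec.mag}

\subsection{Reduction to products of gradients}

Put $\Sigma=S+\pi I$ and $\ell=\log\gamma$. In this subsection, subscripts on $\phi,\psi,\gamma,\ell$ denote derivatives. The integrand of \eqref{orth} equals
\[
\gamma^2\Sigma^{ij}\phi_{ik}\psi_{jk}+\gamma\,\Sigma^{ij}\gamma_j\,\D_i(\nb\phi\cdot\nb\psi)+S^{ij}\gamma_i\gamma_j\,\nb\phi\cdot\nb\psi+\pi\gamma_i\gamma_j\phi_i\psi_j .
\]
Differentiating $\Delta\phi+\ell_k\phi_k=0$ gives $L\phi_i=-\gamma\ell_{ik}\phi_k$, and likewise for $\psi$. Therefore
\[
2\gamma\,\phi_{ik}\psi_{jk}=L(\phi_i\psi_j)+\gamma\ell_{ik}\phi_k\psi_j+\gamma\ell_{jk}\phi_i\psi_k .
\]
Thus \eqref{orth} can be written as
\begin{align}\label{orthM}
(M^{ij},\phi_i\psi_j)=0\qquad\text{for all }\phi,\psi\in\mc S,
\end{align}
where $M$ is the following symmetric tensor distribution, supported in $\overline\Omega$:
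\begin{align}\label{M}
M=\frac12L(\gamma\Sigma)+\frac{\gamma^2}2\big((\nb^2\ell)\Sigma+\Sigma\nb^2\ell\big)+\big(S^{ij}\gamma_i\gamma_j-\dv(\gamma\Sigma\nb\gamma)\big)I+\pi\,\nb\gamma\otimes\nb\gamma .
\end{align}

The next lemma is the version for distributions of the results in \cite{CF,MS}.

\begin{lemma}\label{lem.gauge}
Let $M$ be a symmetric tensor distribution which is supported in $\overline\Omega$ and satisfies \eqref{orthM}. Then there is a vector distribution $V$, vanishing in $\Omega_\infty$, such that
\begin{align}\label{gauge}
M=\gamma(\nb V+\nb V^{\top})-\dv(\gamma V)I .
\end{align}
\end{lemma}

\begin{proof}
Let $K=M/\gamma$. By \eqref{cgo}, $\hat K(k)(\alpha\pm i\beta,\alpha\pm i\beta)=0$ for all orthonormal $\alpha,\beta\perp k$. Hence the restriction of the form $\hat K(k)$ to $k^\perp$ is a multiple $\hat c(k)$ of the identity. It follows that
\[
K=cI+\nb V+\nb V^\top,
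\]
where, with $K'=\hat K-\hat cI$,
\[
\hat c=\frac1{n-1}\Big(\tr\hat K-\frac{\hat K(k,k)}{|k|^2}\Big),\qquad i\hat V=\frac{K'k}{|k|^2}-\frac{K'(k,k)}{2|k|^4}\,k .
\]
So $V$ is the convolution of $K$ with a kernel which is smooth away from the origin and homogeneous of degree $1-n$. In $\Omega_\infty$, the field $V$ is therefore smooth, tends to zero at infinity, and solves $\nb V+\nb V^\top=-cI$. Every solution of this conformal Killing equation on a connected open subset of $\R^n$, $n\ge3$, is a polynomial of degree at most two. Thus $V=0$ and $c=0$ in $\Omega_\infty$. In particular, both are compactly supported in $B_R$.

The right side of \eqref{gauge} satisfies \eqref{orthM}, because
\[
\D_i(\gamma\phi_i\psi_j+\gamma\phi_j\psi_i)=\gamma\,\D_j(\nb\phi\cdot\nb\psi).
\]
It differs from $M$ by $\gamma c'I$, where $c'=c+\gamma^{-1}\dv(\gamma V)$. Since $2\gamma\nb\phi\cdot\nb\psi=L(\phi\psi)$, we get $(Lc',\phi\psi)=0$ for all $\phi,\psi\in\mc S$. By \eqref{cgo}, $Lc'=0$, and so $c'=0$.
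\end{proof}

We use $\mc P_j$ for any linear differential operator of order at most $j$ with smooth matrix coefficients. From \eqref{M}, $M=\frac12\gamma^2\Delta\Sigma+\mc P_1(S,\pi)$. We take $V$ real and put $U=2V/\gamma$. Then \eqref{gauge} becomes
\begin{align}\label{sys1}
\Delta S+(\Delta\pi)I=\nb U+\nb U^\top-(\dv U)I+\mc P_1(S,\pi)+\mc P_0U .
\end{align}
Taking the divergence and using \eqref{balance}, we get
\begin{align}\label{sys2}
\Delta U=2\nb\Delta\pi+\mc P_2(S,\pi)+\mc P_1U .
\end{align}
These equations hold in $\R^n$, and $S$, $\pi$, $U$ vanish in $\Omega_\infty$. If $\rho$ is constant, all the terms $\mc P_j$ are absent.

\subsection{The case of constant density}

Let $\mc T$ be the Fourier multiplier with symbol $4k\otimes k/|k|^2-3I$. The eigenvalues of this symbol are $1,-3,\dots,-3$. With the Frobenius norm on matrices and $\norm{\cdot}=\norm{\cdot}_{L^2(\R^n)}$, we have
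\begin{align}\label{T}
\tr\mc Tp=-(3n-4)p,\qquad \norm{\mc Tp}=\sqrt{9n-8}\,\norm p .
\end{align}
Moreover,
\begin{align}\label{cordes}
(3n-4)^2-(9n-8)=3(n-1)(3n-8)>0\qquad\text{for }n\ge3 .
\end{align}
This inequality plays the role of the Cordes condition \cite{Cor} for equations in nondivergence form.

\begin{proposition}\label{prop.const}
Assume \eqref{same}. If $\rho$ is constant, then $S=0$ and $\pi=0$.
\end{proposition}

\begin{proof}
By \eqref{sys2}, $U-2\nb\pi$ is harmonic and compactly supported, so $U=2\nb\pi$. Then \eqref{sys1} reads $\Delta S=4\nb^2\pi-3(\Delta\pi)I$. Since $S,\pi\in L^2(\R^n)$, this means $S=\mc T\pi$.

A tensor $H\otimes H$ has trace equal to its norm. Hence, pointwise,
\[
|\tr S|=\big|\,|H_1\otimes H_1|-|H_2\otimes H_2|\,\big|\le|S| .
\]
By \eqref{T}, $(3n-4)\norm\pi\le\sqrt{9n-8}\,\norm\pi$. From \eqref{cordes}, it follows that $\pi=0$, and then $S=0$.
\end{proof}

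\subsection{The case of variable density}

\begin{proposition}\label{prop.var}
Assume \eqref{same}. If $H_1$ satisfies \eqref{H}, then $S=0$ and $\pi=0$.
\end{proposition}

\begin{proof}
By \eqref{H}, the set
\[
D=\Omega_\infty\cup\{x\in\Omega\cup\D\Omega_\infty:\ H_1(x)\ne0\}
\]
is open and connected. Let $x_0\in D\setminus\Omega_\infty$. We choose the sign so that $Z=H_1\pm H_2$ does not vanish at $x_0$, and put $Y=H_1\mp H_2$. If $x_0\in\Gamma$, we extend $Z$ smoothly and $Y$ by zero. Since $Y\cdot N=0$, we have near $x_0$
\[
S=\tfrac12(Y\otimes Z+Z\otimes Y),\qquad \dv Y=0,
\]
in the sense of distributions. The first relation can be solved for $Y$:
\[
Y=\frac{2SZ}{|Z|^2}-\frac{S(Z,Z)}{|Z|^4}\,Z=\mc P_0S .
\]
From \eqref{balance} and $\dv Y=0$, we get
\[
\Delta\pi=\D_i\D_j(Y^iZ^j)=\D_j(Y^i\D_iZ^j)=\mc P_1S .
\]
This is one order better than for a general tensor $S$. We substitute it into \eqref{sys1} and \eqref{sys2}. With $u=(S,\pi)$, we obtain near $x_0$
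\begin{align}\label{sys}
\Delta u=\mc P_1u+\mc P_1U,\qquad \Delta U=\mc P_2u+\mc P_1U .
\end{align}

We have $u\in H^s_{\rm loc}$ and $U\in H^{s-1}_{\rm loc}$ for some $s$. The second equation then gives $U\in H^s_{\rm loc}$, and the first gives $u\in H^{s+1}_{\rm loc}$. By iteration, $u$ and $U$ are smooth in $D$, also across $\Gamma$. They vanish in $\Omega_\infty$, so they vanish in $D$ by Lemma \ref{lem.ucp}. Since $D\cap\Omega$ is dense in $\Omega$, the result follows.
\end{proof}

\section{Reconstruction and stability for static plasmas}\label{sec.rec}

The proof of Proposition \ref{prop.const} can be made constructive. We show this for a static solution of \eqref{mhd1}--\eqref{bc2} with $\rho=1$ and $v\equiv0$. Such solutions exist: by \cite{Gav} there are compactly supported steady Euler flows in $\R^3$, and one may take the velocity as $H$ and the negative of the pressure as $P$.

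Extend $\Theta=H\otimes H$ and $P$ by zero. Then $\hat\Theta k=\hat Pk$, and for harmonic $\phi,\psi$,
\[
\Lambda_4(\phi,\psi)=\int_\Omega(\Theta+PI)^{ij}\,\D_i\D_k\phi\,\D_j\D_k\psi\,dx .
\]
For $k\ne0$ and a unit vector $\alpha\perp k$, we take Calder\'on's harmonic functions $\phi_\pm=e^{\zeta_\pm\cdot x}$ with $\zeta_\pm=(-ik\pm|k|\alpha)/2$. Since $\zeta_+\cdot\zeta_-=-|k|^2/2$ and $\hat\Theta(\zeta_+,\zeta_-)=-\frac14|k|^2(\hat P+\hat\Theta(\alpha,\alpha))$, we get
\[
\Lambda_4(\phi_+,\phi_-)=\tfrac18|k|^4\big(\hat\Theta(\alpha,\alpha)+3\hat P\big).
\]
Thus the symmetric tensor $\Theta_0:=\Theta-\mc TP$ is given explicitly by the data:
\begin{align}\label{Theta0}
\hat\Theta_0(k)k=0,\qquad \hat\Theta_0(k)(\alpha,\alpha)=8|k|^{-4}\Lambda_4(\phi_+,\phi_-).
\end{align}

\begin{proposition}\label{prop.rec}
For such a solution, $P$ is the unique fixed point of the contraction
\[
p\longmapsto\frac{\tr\Theta_0-|\Theta_0+\mc Tp|}{3n-4}\qquad\text{on }L^2(\R^n),
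\]
and $H\otimes H=\Theta_0+\mc TP$. Suppose that two such solutions in $\Omega$ satisfy $\norm{(H_l,P_l)}_{C^1(\overline\Omega)}\le C_0$, and that for some $0<\delta\le\frac12$ their forms $\Lambda_4(\phi,\psi)$ differ by at most $\delta\norm{\nb^2\phi}_{L^2(\Omega)}\norm{\nb^2\psi}_{L^2(\Omega)}$ for all harmonic $\phi,\psi$. Then
\[
\norm{H_1\otimes H_1-H_2\otimes H_2}+\norm{P_1-P_2}\le C(\Omega,C_0)\,|\log\delta|^{-1/3}.
\]
\end{proposition}

\begin{proof}
By \eqref{T}, the identity $\tr\Theta=|\Theta|$ says that $P$ is a fixed point. The Lipschitz constant of the map is at most $\sqrt{9n-8}/(3n-4)<1$. The contraction property also gives $\norm S+\norm\pi\le C\norm{S_0}$, where $S_0$ is the difference of the two tensors $\Theta_0$.

We now split the frequencies as in \cite{Ale}. Since $\norm{\nb^2\phi_\pm}_{L^2(\Omega)}\le C|k|^2e^{R|k|/2}$, formula \eqref{Theta0} gives $|\hat S_0(k)|\le C\delta e^{R|k|}$. Extension by zero is bounded from $C^1(\overline\Omega)$ to $H^{1/3}(\R^n)$, so $\norm{S_0}_{H^{1/3}}\le C$. Hence, for every $r>0$,
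\[
\norm{S_0}\le C\big(\delta\,r^{n/2}e^{Rr}+r^{-1/3}\big).
\]
We choose $r=|\log\delta|/(2R)$.
\end{proof}

\section{The measurements in the vacuum}\label{sec.vac}

\subsection{The linearized plasma-vacuum problem}

Let $n=3$, and let $\mc V$ be a bounded smooth domain, the vessel. A \emph{steady plasma-vacuum state} consists of a time-independent smooth solution of \eqref{mhd1}--\eqref{bc1} in a domain $\Omega$ with $\overline\Omega\subset\mc V$, and a field $h$ in the vacuum $\Omega^+=\mc V\setminus\overline\Omega$. We require that $\Omega^+$ is connected, that $h$ is smooth up to the boundary, and that
\[
\curl h=0,\quad\dv h=0\ \text{ in }\Omega^+,\qquad h\cdot N=0,\quad P=\tfrac12|h|^2\ \text{ on }\Gamma .
\]
We say that the \emph{edge safety factor is irrational} if $\Gamma$ is a torus on which, in some smooth angular coordinates,
\begin{align}\label{irr}
h=a(\vartheta_1,\vartheta_2)\,(\D_{\vartheta_1}+\iota\,\D_{\vartheta_2}),\qquad a>0,\quad \iota\notin\mathbb Q .
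\end{align}

Let $O\subset\Omega^+$ be an open ball. At $t=0$ we switch on a small antenna current $\curl\mu$, where $\mu\in C_c^\infty(O;\R^3)$. The displacement $\xi$ satisfies the first and the last line of \eqref{lin}. The perturbation $b$ of the vacuum field satisfies the usual conditions for a perfectly conducting plasma and wall \cite{BFKK}:
\begin{align}\label{vac}
\left\{\begin{aligned}
&b=\curl\mc A,\quad\curl b=\curl\mu, &&\text{in }\Omega^+,\\
&N\times\mc A=-(\xi\cdot N)h,\quad q+\xi\cdot\nb P=h\cdot b+\tfrac12\xi\cdot\nb|h|^2, &&\text{on }\Gamma,
\end{aligned}\right.
\end{align}
and the tangential part of $\mc A$ vanishes on $\D\mc V$. A probe $\mu'\in C_c^\infty(O;\R^3)$ records
\[
s(t)=\int_Ob\cdot\mu'\,dx .
\]

By the Hodge decomposition, the space of curl-free fields in $L^2(\Omega^+)$ is the orthogonal sum of $\nb H^1(\Omega^+)$ and a finite-dimensional space of smooth harmonic fields tangent to $\D\Omega^+$. Let $\{\kappa_j\}$ be an orthonormal basis of the latter space, and let $Q$ be the orthogonal projection onto all curl-free fields. For a smooth curl-free field $z$, integration by parts gives
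\[
\int_{\Omega^+}b\cdot z\,dx=\int_\Gamma(\xi\cdot N)\,h\cdot z\,dS .
\]
Hence $b_\xi:=Qb$ is obtained from $(\xi\cdot N)h$ by solving a Neumann problem and adding a combination of the $\kappa_j$. Since $b-\mu$ is curl-free, we have $b=\mu-Q\mu+b_\xi$. Put $g_\mu=(h\cdot Q\mu)|_\Gamma$. Then
\[
s(t)=\int_O(\mu-Q\mu)\cdot\mu'\,dx+\int_\Gamma g_{\mu'}\,\xi\cdot N\,dS .
\]
From \eqref{weak0} and \eqref{vac}, it follows that $\xi$ solves \eqref{weak} with $g=-g_\mu$ and
\begin{align}\label{K}
\mc K(\xi,\theta)=\int_\Gamma\Big(\big(h\cdot b_\xi+\tfrac12\xi\cdot\nb|h|^2\big)\theta-\tfrac12|h|^2\,\theta\cdot\nb\xi\Big)\cdot N\,dS .
\end{align}
This form depends only on $\Omega^+$ and $h$. Since $\Gamma$ does not move, the forms $\Lambda_j$ depend only on the traces of their arguments. They are continuous on $C^\infty(\Gamma)\times C^\infty(\Gamma)$, and vanish if one argument is constant. By Proposition \ref{prop.jet},
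\begin{align}\label{antenna}
s(0)=\int_O(\mu-Q\mu)\cdot\mu'\,dx,\qquad s^{(j)}(0)=-\Lambda_j(g_\mu,g_{\mu'}),\quad j=2,3,4 .
\end{align}

\begin{definition}
The \emph{antenna data} of a steady plasma-vacuum state in $O$ consist of $h|_O$ and the four quantities on the right sides of \eqref{antenna}, for all $\mu,\mu'\in C_c^\infty(O;\R^3)$.
\end{definition}

\subsection{The shape of the plasma and the density of the applied pressures}

Let $G(x,y)$ be the Neumann function of $-\Delta$ in $\Omega^+$. Away from the diagonal, $Q$ has the kernel
\[
Q(x,y)=\nb_x\otimes\nb_yG(x,y)+\sum_j\kappa_j(x)\otimes\kappa_j(y).
\]
It is harmonic in each variable. For $y\in\Omega^+$ it is smooth in $x$ up to $\Gamma$, where $N(x)\cdot Q(x,y)=0$. It differs from a nonzero constant multiple of $\nb_x^2|x-y|^{-1}$ by a smooth function on $\Omega^+\times\Omega^+$. The next proof is the method of singular sources \cite{Isa,KK}.

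\begin{lemma}\label{lem.shape}
Consider two states in $\mc V$ with $O\subset\Omega_1^+\cap\Omega_2^+$. If their values $s(0)$ agree for all $\mu,\mu'$, then $\Omega_1=\Omega_2$.
\end{lemma}

\begin{proof}
Let $D$ be the component of $\Omega_1^+\cap\Omega_2^+$ containing $O$. Off the diagonal, the kernels $Q_1$ and $Q_2$ agree on $O\times O$, and hence on $D\times D$ by analyticity. If $\Omega_1\ne\Omega_2$, then $D$ differs from one of the two vacuum regions, say from $\Omega_2^+$. Since $\Omega_2^+$ is connected, there is a point $x_0\in\D D\cap\Omega_2^+$. It lies on $\Gamma_1$, and $y=x_0+rN\in D$ for small $r>0$, where $N$ is the normal of $\Gamma_1$ at $x_0$. By continuity,
\[
N\cdot Q_2(x_0,y)N=N\cdot Q_1(x_0,y)N=0 .
\]
But $x_0$ is an interior point of $\Omega_2^+$, so the left side is $cr^{-3}+O(1)$ with $c\ne0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem.dense}
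If \eqref{irr} holds, then the constants and the functions $g_\mu$, $\mu\in C_c^\infty(O;\R^3)$, span a dense subspace of $C^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a distribution on $\Gamma$ annihilating these functions. By the Hahn--Banach theorem, it suffices to show that $\lambda=0$. Put $w(y)=(\lambda,h\cdot\nb_xG(\cdot,y))$. The harmonic field
\[
(\lambda,h\cdot Q(\cdot,y))=\nb w(y)+\sum_j(\lambda,h\cdot\kappa_j)\kappa_j(y)
\]
vanishes in $O$, and hence in $\Omega^+$. A nonzero combination of the $\kappa_j$ is not a gradient, so $w$ is a constant.

For $F\in C_c^\infty(\Omega^+)$ and $\chi_F=\int G(\cdot,y)F(y)\,dy$, we thus have $(\lambda,h\cdot\nb\chi_F)=w\int F\,dy$. The solution operator of the Neumann problem is continuous on $C^\infty(\overline{\Omega^+})$. So this identity also holds for every smooth $F$ vanishing to infinite order on $\D\Omega^+$. By Borel's lemma, any $\chi\in C^\infty(\Gamma)$ has an extension with zero normal derivative on $\D\Omega^+$ such that $F=-\Delta\chi$ vanishes there to infinite order. Then $\int F\,dy=0$ and $\nb\chi_F=\nb\chi$. Therefore
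\[
(\lambda,h\cdot\nb\chi)=0\qquad\text{for all }\chi\in C^\infty(\Gamma).
\]
We take $\chi=e^{i(j_1\vartheta_1+j_2\vartheta_2)}$. Since $\iota$ is irrational, $a\lambda$ annihilates all nonconstant Fourier modes. Hence $(\lambda,au)=c\int u\,d\vartheta$ for all smooth $u$ and some constant $c$. Taking $u=1/a$ gives $c=0$.
\end{proof}

\section{The main results}\label{sec.main}

By Proposition \ref{prop.jet}, the hypothesis of the first theorem holds in particular when the linearized problems of the two plasmas have smooth solutions whose signals \eqref{signal} agree on some time interval, however short.

\begin{theorem}\label{thm1}
Let $n\ge3$, and let $(\rho_l,v_l,H_l,P_l)$, $l=1,2$, be smooth solutions of \eqref{mhd1}--\eqref{bc2} with the same initial domain $\Omega$. Suppose that they have the same response forms $\Lambda_2$, $\Lambda_3$ and $\Lambda_4$. Then, at $t=0$,
\[
\rho_1=\rho_2,\qquad v_1=v_2\qquad\text{in }\Omega .
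\]
If, in addition, $\rho_1$ is constant or $H_1$ satisfies \eqref{H}, then also
\[
P_1=P_2,\qquad H_1\otimes H_1=H_2\otimes H_2\qquad\text{in }\Omega .
\]
In particular, $H_2=\pm H_1$, with a single sign on each component of $\{H_1\ne0\}$.
\end{theorem}

\begin{proof}
Condition \eqref{same} holds with $P|_\Gamma=0$ and $\mc K=0$. The first assertion is contained in Proposition \ref{prop.v}, and the second follows from Propositions \ref{prop.const} and \ref{prop.var}. The sign is locally constant where $H_1\ne0$, by continuity.
\end{proof}

\begin{theorem}\label{thm2}
Consider two steady plasma-vacuum states in the same vessel $\mc V\subset\R^3$, and an open ball $O$ contained in both vacuum regions. Suppose that the first state has irrational edge safety factor, and that $\rho_1$ is constant or $H_1$ satisfies \eqref{H}. If the two states have the same antenna data in $O$, then
\[
\Omega_1=\Omega_2,\quad h_1=h_2,\quad\rho_1=\rho_2,\quad v_1=v_2,\quad P_1=P_2,\quad H_1\otimes H_1=H_2\otimes H_2 .
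\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem.shape}, $\Omega_1=\Omega_2$. The harmonic fields $h_1$ and $h_2$ agree in $O$, and hence in $\Omega^+$. So the two states have the same $P|_\Gamma$, the same functions $g_\mu$ and the same form \eqref{K}. By \eqref{antenna}, Lemma \ref{lem.dense} and continuity, they have the same forms $\Lambda_2$, $\Lambda_3$ and $\Lambda_4$. Thus \eqref{same} holds, and Propositions \ref{prop.v}, \ref{prop.const} and \ref{prop.var} apply.
\end{proof}

\begin{remark}
The fourth derivative is the first one that can detect the magnetic field, since $\Lambda_2$ and $\Lambda_3$ depend only on $\Omega$, $\rho$ and $v$. With $H_1=H_2=0$, Theorem \ref{thm1} shows that the response of the free surface determines the density and the velocity of any smooth rotational Euler flow.
\end{remark}

\begin{remark}
We do not know whether \eqref{H} can be dropped when the density is variable, or whether \eqref{irr} can be dropped in Theorem \ref{thm2}. The case $n=2$, where \eqref{cordes} fails, and compressible plasmas are not covered.
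\end{remark}

\appendix
\section{Unique continuation}

Because of the term $\mc P_2u$, the system \eqref{sys} is not a lower-order perturbation of the Laplacian. We absorb this term with a strongly convexified Carleman weight, a classical device; see \cite[Chapter 28]{Hor}.

\begin{lemma}\label{lem.ucp}
Let $D\subset\R^n$ be open and connected. Let $u$ and $U$ be smooth real vector-valued functions on $D$ such that, locally in $D$,
\begin{align*}
|\Delta u|&\le C\big(|u|+|\nb u|+|U|+|\nb U|\big),\\
|\Delta U|&\le C\big(|u|+|\nb u|+|\nb^2u|+|U|+|\nb U|\big).
\end{align*}
If $u$ and $U$ vanish on a nonempty open subset of $D$, then they vanish in $D$.
\end{lemma}

\begin{proof}
Suppose not. Since $D$ is connected, there is a closed ball $\{|x-x_1|\le r\}\subset D$ which meets the support of $(u,U)$ in exactly one point $x_0$, lying on its boundary. For a large parameter $\lambda$, put
\[
\sigma=r-|x-x_1|,\qquad \Phi=\sigma+\tfrac12\lambda\sigma^2,\qquad \norm y_\tau=\norm{e^{\tau\Phi}y}.
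\]
We work in a small ball $\mc N$ about $x_0$ on which $|\lambda\sigma|\le\frac12$. There,
\[
\tfrac12\le\nb\sigma\cdot\nb\Phi=|\nb\Phi|\le\tfrac32,\qquad \nb^2\Phi\ge\lambda\,\nb\sigma\otimes\nb\sigma-CI .
\]
Constants $C$ are independent of $\lambda$ and $\tau$, and $\tau\ge\lambda$ is large depending on $\lambda$.

Let $y\in C_c^\infty(\mc N)$ and $w=e^{\tau\Phi}y$. Then $e^{\tau\Phi}\Delta y=L_1w+L_2w$, where $L_1=\Delta+\tau^2|\nb\Phi|^2$ and $L_2=-\tau(2\nb\Phi\cdot\nb+\Delta\Phi)$. Integration by parts gives
\begin{gather*}
2\int L_1w\,L_2w\,dx=\int\Big(4\tau\nb^2\Phi(\nb w,\nb w)+4\tau^3\nb^2\Phi(\nb\Phi,\nb\Phi)w^2-\tau(\Delta^2\Phi)w^2\Big)dx,\\
\norm{\nb w}^2=\tau^2\norm{w\nb\Phi}^2-\int w\,L_1w\,dx\le3\tau^2\norm w^2+\tau^{-2}\norm{L_1w}^2 .
\end{gather*}
Hence
\begin{align*}
\norm{\Delta y}_\tau^2&\ge\norm{L_1w}^2-C\tau\norm{\nb w}^2+\big((\lambda-C)\tau^3-C_\lambda\tau\big)\norm w^2\\
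&\ge\tfrac12\norm{L_1w}^2+\tfrac12\lambda\tau^3\norm w^2 .
\end{align*}
Using the bound for $\nb w$ once more, and $e^{\tau\Phi}\nb y=\nb w-\tau w\nb\Phi$, we obtain
\begin{align}\label{C1}
\norm y_\tau^2+\norm{\nb y}_\tau^2\le\frac C{\lambda\tau}\norm{\Delta y}_\tau^2 .
\end{align}
Next, we integrate the identity $|\nb^2y|^2-(\Delta y)^2=\dv(\nb^2y\,\nb y-\Delta y\,\nb y)$ against $e^{2\tau\Phi}$. With \eqref{C1}, this gives
\begin{align}\label{C2}
\norm{\nb^2y}_\tau^2\le C\big(\norm{\Delta y}_\tau^2+\tau^2\norm{\nb y}_\tau^2\big)\le\frac{C\tau}\lambda\norm{\Delta y}_\tau^2 .
\end{align}

Let $\chi\in C_c^\infty(\mc N)$ equal $1$ near $x_0$. On the intersection of the supports of $\nb\chi$ and $(u,U)$ we have $\sigma<0$, so $\Phi\le-c$ there for some $c=c(\lambda)>0$. Put $I_1=\norm{\Delta(\chi u)}_\tau^2$ and $I_2=\norm{\Delta(\chi U)}_\tau^2$. The hypotheses, \eqref{C1} and \eqref{C2} give
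\[
I_1\le\frac C{\lambda\tau}(I_1+I_2)+C_\lambda e^{-2c\tau},\qquad
I_2\le\frac{C\tau}\lambda I_1+\frac C{\lambda\tau}(I_1+I_2)+C_\lambda e^{-2c\tau}.
\]
Thus
\[
\tau I_1+I_2\le\frac C\lambda(\tau I_1+I_2)+C_\lambda\tau e^{-2c\tau}.
\]
We fix $\lambda$ so large that the first term on the right is absorbed. By \eqref{C1}, $\norm{\chi u}_\tau^2+\norm{\chi U}_\tau^2\le C_\lambda e^{-2c\tau}$. Letting $\tau\to\infty$, we find that $\chi u$ and $\chi U$ vanish where $\Phi>-c$. Since $\Phi(x_0)=0$, this contradicts the fact that $x_0$ lies in the support of $(u,U)$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Aga} Agaltsov, A. D. A global uniqueness result for acoustic tomography of moving fluid. \emph{Bull. Sci. Math.} \textbf{139} (2015), 937--942.

\bibitem{Ale} Alessandrini, G. Stable determination of conductivity by boundary measurements. \emph{Appl. Anal.} \textbf{27} (1988), 153--172.

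\bibitem{BV} Beretta, E.; Vogelius, M. An inverse problem originating from magnetohydrodynamics. III. Domains with corners of arbitrary angles. \emph{Asymptotic Anal.} \textbf{11} (1995), 289--315.

\bibitem{BFKK} Bernstein, I. B.; Frieman, E. A.; Kruskal, M. D.; Kulsrud, R. M. An energy principle for hydromagnetic stability problems. \emph{Proc. Roy. Soc. London Ser. A} \textbf{244} (1958), 17--40.

\bibitem{BBF} Blum, J.; Boulbe, C.; Faugeras, B. Reconstruction of the equilibrium of the plasma in a Tokamak and identification of the current density profile in real time. \emph{J. Comput. Phys.} \textbf{231} (2012), 960--980.

\bibitem{Cal} Calder\'on, A. P. On an inverse boundary value problem. In: \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980, 65--73.

\bibitem{CF} C\^arstea, C. I.; Feizmohammadi, A. A density property for tensor products of gradients of harmonic functions and applications. arXiv:2009.11217.

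\bibitem{Cor} Cordes, H. O. \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen. \emph{Math. Ann.} \textbf{131} (1956), 278--312.

\bibitem{Fas} Fasoli, A.; Testa, D.; Sharapov, S.; et al. MHD spectroscopy. \emph{Plasma Phys. Control. Fusion} \textbf{44} (2002), B159.

\bibitem{FR} Frieman, E.; Rotenberg, M. On hydromagnetic stability of stationary equilibria. \emph{Rev. Modern Phys.} \textbf{32} (1960), 898--902.

\bibitem{Gav} Gavrilov, A. V. A steady Euler flow with compact support. \emph{Geom. Funct. Anal.} \textbf{29} (2019), 190--197.

\bibitem{Goe} Goedbloed, J. P.; et al. MHD spectroscopy: free boundary modes (ELMs) and external excitation of TAE modes. \emph{Plasma Phys. Control. Fusion} \textbf{35} (1993), B277.

\bibitem{GW} Gu, X.; Wang, Y. On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations. \emph{J. Math. Pures Appl.} \textbf{128} (2019), 1--41.

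\bibitem{HL14} Hao, C.; Luo, T. A priori estimates for free boundary problem of incompressible inviscid magnetohydrodynamic flows. \emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014), 805--847.

\bibitem{HL20} Hao, C.; Luo, T. Ill-posedness of free boundary problem of the incompressible ideal MHD. \emph{Comm. Math. Phys.} \textbf{376} (2020), 259--286.

\bibitem{HL21} Hao, C.; Luo, T. Well-posedness for the linearized free boundary problem of incompressible ideal magnetohydrodynamics equations. \emph{J. Differential Equations} \textbf{299} (2021), 542--601.

\bibitem{HY} Hao, C.; Yang, S. Hadamard well-posedness and nonuniform dependence for the incompressible free-boundary ideal MHD equations. Preprint (2026), arXiv:2610.26268.

\bibitem{Hol} Holties, H. A.; Fasoli, A.; Goedbloed, J. P.; Huysmans, G. T. A.; Kerner, W. Determination of local tokamak parameters by magnetohydrodynamic spectroscopy. \emph{Phys. Plasmas} \textbf{4} (1997), 709.

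\bibitem{Hor} H\"ormander, L. \emph{The Analysis of Linear Partial Differential Operators IV.} Springer, Berlin, 1985.

\bibitem{Hua} Huang, X. Inverse coefficients problem for a magnetohydrodynamics system. Preprint (2018), arXiv:1806.07575.

\bibitem{IPTT} Ifrim, M.; Pineau, B.; Tataru, D.; Taylor, M. A. Sharp well-posedness for the free boundary MHD equations. Preprint (2024), arXiv:2412.15625.

\bibitem{Isa} Isakov, V. On uniqueness of recovery of a discontinuous conductivity coefficient. \emph{Comm. Pure Appl. Math.} \textbf{41} (1988), 865--877.

\bibitem{KK} Kirsch, A.; Kress, R. Uniqueness in inverse obstacle scattering. \emph{Inverse Problems} \textbf{9} (1993), 285--299.

\bibitem{Lin} Lindblad, H. Well-posedness for the linearized motion of an incompressible liquid with free surface boundary. \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 153--197.

\bibitem{LX} Liu, S.; Xin, Z. On the free boundary problems for the ideal incompressible MHD equations. \emph{Calc. Var. Partial Differential Equations} (2025).

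\bibitem{Mok} Mokhtari, Y.; Frederick, C.; Yang, Y.; Engquist, B. Velocity reconstruction from flow-induced magnetic fields. Preprint (2026), arXiv:2602.22097.

\bibitem{MS} Mu\~noz-Thon, S.; Stefanov, P. Local rigidity of conformally Euclidean metrics for the anisotropic Calder\'on problem. Preprint (2026), arXiv:2609.13400.

\bibitem{SW} Sharafutdinov, V.; Wang, J.-N. Tomography of small residual stresses. arXiv:1110.5147.

\bibitem{SZ} Shatah, J.; Zeng, C. Geometry and a priori estimates for free boundary problems of the Euler equation. \emph{Comm. Pure Appl. Math.} \textbf{61} (2008), 698--744.

\bibitem{SWZ} Sun, Y.; Wang, W.; Zhang, Z. Well-posedness of the plasma-vacuum interface problem for ideal incompressible MHD. \emph{Arch. Ration. Mech. Anal.} \textbf{234} (2019), 81--113.

\bibitem{SU} Sylvester, J.; Uhlmann, G. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math. (2)} \textbf{125} (1987), 153--169.

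\end{thebibliography}

\end{document}
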